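\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}_p}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dcc}{d_{\mathrm{CC}}}
\newcommand{\hn}[1]{|#1|_{\mathrm{h}}}
\newcommand{\Hol}{C^{0,\alpha}([0,1];G)}

\begin{document}
\title{A short proof of the central limit theorems for non-symmetric random walks on nilpotent covering graphs}
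\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semigroup and functional central limit theorems (CLTs) of Ishiwata, Kawabi and Namba for non-symmetric random walks on nilpotent covering graphs. Both follow from one second-order Taylor expansion of a single step of the walk. A telescoping sum turns it into the semigroup CLT, and a change of scale turns it into the moment bound needed for tightness. Groups of every step and non-harmonic realizations are treated together. The original statements need two corrections, and we prove them in exactly the cases in which they are true. The semigroup CLT holds if and only if the asymptotic direction is central modulo the fourth term of the lower central series. The functional CLT holds for all H\"older exponents below $1/2$ on stratified groups, and below a smaller, explicit and sharp threshold otherwise.

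\vspace{3mm}
\noindent{\bf AMS Classification (2010):} 60F17, 60G50, 60J10, 22E25
\end{abstract}

\section{Introduction}

The long time behavior of a random walk on an infinite graph reflects the geometry of the graph, and for periodic graphs this relation can be made explicit. On crystal lattices, the abelian coverings of finite graphs, Kotani--Sunada \cite{KS} described the Gaussian limit of a symmetric walk through harmonic realizations and the Albanese metric. Ishiwata--Kawabi--Kotani \cite{IKK} treated non-symmetric walks. On nilpotent Lie groups, central limit theorems (CLTs) for independent increments go back to Tutubalin \cite{Tut} and Cr\'epel--Raugi \cite{CR}. B\'enard--Breuillard \cite{BB} found the correct normalization for walks with an arbitrary bias.

Nilpotent covering graphs combine the two settings. Ishiwata \cite{Ish} proved a CLT for symmetric walks on them. Ishiwata--Kawabi--Namba \cite{IKN} discovered that non-symmetry adds a drift in the second layer of the Lie algebra. Their main results are a semigroup CLT, a functional CLT in a H\"older space for centered walks, and its extension to non-harmonic realizations \cite[Theorems 2.1--2.3]{IKN}. Namba \cite{Nam} later obtained rates of convergence and Edgeworth expansions for centered walks when the group is stratified.

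The functional CLT is also a statement about rough paths. Breuillard--Friz--Huesmann \cite{BFH} proved Donsker's theorem in the rough path topology. Lopusanschi--Simon \cite{LS} extended it to Markov chains on periodic graphs by a decomposition into excursions. They work in the free group of step two, where the drift is called the area anomaly.

The proof in \cite{IKN} averages over long blocks of steps, compares two systems of coordinates of the second kind, and applies Trotter's approximation theorem. Tightness is obtained from martingale inequalities in the first two layers and from a version of Lyons' extension theorem in the others. We replace all of this by one estimate (Lemma \ref{step}), which says that a step of the walk at scale $\ve$ acts on a test function as
$$
f\longmapsto f+\ve^2A_vf+O(\ve^3).
$$
Here $A_v$ is a second-order operator depending on the current vertex $v$ of the finite quotient graph. A finite linear system removes the dependence on $v$, and summing the errors gives the semigroup CLT. The same estimate, applied to a homogeneous polynomial at a scale fixed by the current position, bounds the moments of all layers at once. Kolmogorov's criterion then gives the functional CLT.

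The statements in \cite{IKN} are false in two situations, so we must say precisely what is proved.
\begin{itemize}
\item The semigroup CLT is asserted there for every asymptotic direction $\rho$. It holds if and only if $[\rho,\g]\subset\n_4$, where $(\n_j)$ is the lower central series of the Lie algebra $\g$. This includes all centered walks and all crystal lattices. The failure on the Heisenberg group can already be read from \cite{Tut}; see also \cite[Example 1]{BB}.
\item The functional CLTs are asserted for all H\"older exponents $\alpha<1/2$. This is true if and only if the chosen decomposition of $\g$ is a stratification, as it always is in step at most two. Otherwise they hold exactly for $\alpha<\alpha_*$, with an explicit $\alpha_*\in[1/r,1/2)$, where $r$ is the step. We know of no earlier mention of this restriction.
\end{itemize}
Thus every case of the three theorems is either proved or disproved below. The negative results are not used in the proofs of the positive ones.

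Our tools have known origins. The telescoping sum is Lindeberg's method in the form given by Trotter \cite{Tro}; replacement arguments of this kind are used on nilpotent groups in \cite{BB}. Correcting a test function by a Poisson equation is the perturbed test function method; see Papanicolaou--Stroock--Varadhan \cite{PSV}. Rescaled group laws appear in Goodman \cite{Goo}, who compares the original and limit products, and in Chen et al.\ \cite{CKSWZ}. The moment bound is a variant of an argument in \cite{CR, BFH}, where a centered step is shown to lower the degree of a polynomial by two. Giving the drift weight two in an extended Lie algebra is an idea of \cite{BB}. Our contribution is the reduction to a single estimate, together with the exact range of validity.

Section 2 contains the setting and the statements, Section 3 three preliminary lemmas, and Section 4 the proofs of the CLTs. Two counterexamples are computed in Section 5, and Appendix A shows in general that our hypotheses are necessary. The letter $C$ stands for positive constants whose values are unimportant. Whenever $n$ and $\ve$ occur together, $\ve=n^{-1/2}$.

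\section{Framework and Results}

Let $\Gamma$ be a finitely generated torsion-free nilpotent group. Let $X=(V,E)$ be a connected $\Gamma$-covering of a finite graph $X_0=(V_0,E_0)$, with covering map $\pi$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and inverse $\overline e$. In either graph, $E_x$ denotes the set of edges with origin $x$. Fix a $\Gamma$-invariant function $p:E\to[0,1]$ with $\sum_{e\in E_x}p(e)=1$ and $p(e)+p(\overline e)>0$. Under $\Prob_x$ the associated walk starts at $w_0=x$, crosses the edges $e_1,e_2,\dots$, and is at $w_k=t(e_k)$ at time $k$.

The projected walk on $X_0$ is assumed irreducible. Let $L$ be its transition operator and $m$ its invariant probability, and put $\widetilde m(e)=m(o(e))p(e)$. The kernel of $I-L$ consists of the constants. Hence, for a function $u$ from $V_0$ to a vector space,
\begin{equation}\label{poisson}
(I-L)c=u\ \text{ has a solution }c\ \text{ whenever }\sum_{v\in V_0}m(v)u(v)=0 .
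\end{equation}

Let $(G,\cdot)$ be the simply connected nilpotent Lie group containing $\Gamma$ as a cocompact lattice. We identify $G$ with its Lie algebra $\g$ by the exponential map, so that the unit is $0$ and $g^{-1}=-g$. Put $\n_1=\g$ and $\n_{j+1}=[\g,\n_j]$, and let $r$ be the last index with $\n_r\ne0$. Choose \emph{layers} $\g^{(j)}$ with $\n_j=\g^{(j)}\oplus\n_{j+1}$, and write $g=\sum_jg^{(j)}$. The dilations and the limit product are
$$
\tau_\ve g=\sum_{j=1}^r\ve^jg^{(j)},\qquad g*h=\lim_{\ve\searrow0}\tau_\ve(\tau_{1/\ve}g\cdot\tau_{1/\ve}h).
$$
The group $(G,*)$ is stratified, and the $\tau_\ve$, $\ve>0$, are automorphisms of it. The two products coincide exactly when $[\g^{(i)},\g^{(j)}]\subset\g^{(i+j)}$ for all $i,j$. We call this the \emph{stratified case}; it is automatic for $r\le2$. For $Z\in\g$ we put $Z_*f(g)=\frac{d}{ds}f(g*sZ)|_{s=0}$.

A \emph{periodic realization} is a map $\Phi:V\to G$ with $\Phi(\gamma x)=\gamma\cdot\Phi(x)$ for $\gamma\in\Gamma$. Its increment $d\Phi(e)=\Phi(o(e))^{-1}\cdot\Phi(t(e))$ depends only on $\pi(e)$. The \emph{asymptotic direction}
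$$
\rho=\sum_{e\in E_0}\widetilde m(e)\,d\Phi(e)^{(1)}
$$
is independent of $\Phi$; it is written $\rho_\R(\gamma_p)$ in \cite{IKN}. We fix a \emph{modified harmonic} realization $\Phi_0$, that is, one whose increments $a(e)=d\Phi_0(e)$ satisfy
\begin{equation}\label{harm}
\sum_{e\in E_v}p(e)\,a(e)^{(1)}=\rho\qquad(v\in V_0).
\end{equation}
By \eqref{poisson}, one can be found in the form $\Phi(x)\cdot c(\pi x)$ with $c:V_0\to\g^{(1)}$.

The \emph{Albanese metric} on $\g^{(1)}$ is dual to the quadratic form $\omega\mapsto\sum_e\widetilde m(e)\omega(a(e)^{(1)})^2-\omega(\rho)^2$, which is understood to be non-degenerate, as in \cite{IKN}. An orthonormal basis $V_1,\dots,V_{d}$ therefore satisfies the first identity below, and the second defines the drift:
\begin{equation}\label{coef}
\sum_{i=1}^{d}V_i\otimes V_i=\sum_{e\in E_0}\widetilde m(e)\big(a(e)^{(1)}-\rho\big)^{\otimes2},
\qquad \beta=\sum_{e\in E_0}\widetilde m(e)\,a(e)^{(2)} .
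\end{equation}
This $\beta$ equals the vector $\beta(\Phi_0)=\sum_e\widetilde m(e)(a(e)\cdot(-\rho))^{(2)}$ of \cite{IKN}, because the bracket terms average to a multiple of $[\rho,\rho]$. The limiting operator and diffusion are
\begin{equation}\label{sde}
\A=-\frac12\sum_{i=1}^dV_{i*}^2-\beta_*,\qquad
dY_t=\sum_{i=1}^dV_{i*}(Y_t)\circ dB^i_t+\beta_*(Y_t)\,dt,\quad Y_0=0,
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$. Let $C_\infty(G)$ be the space of continuous functions vanishing at infinity. Lemma \ref{semi} shows that the semigroup $\e^{-t\A}$ on this space is $T_tf(g)=\E f(g*Y_t)$. The $V_{i*}$ are bracket generating, so by H\"ormander's theorem \cite{Hor} the law of $Y_t$, $t>0$, has a smooth density with respect to a Haar measure $\mu$. Its value at $g^{-1}$ is the fundamental solution $\mathcal H_t(g)$ of $\partial_t+\A$.

For $F:V\times\Z\to\R$, $f\in C_\infty(G)$ and $q>1$, put
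\begin{gather*}
\LL F(x,z)=\sum_{e\in E_x}p(e)F(t(e),z+1),\qquad
\PP_\ve f(x,z)=f\big(\tau_\ve(\Phi_0(x)*(-z\rho))\big),\\
\|F\|_{\infty,q}=\frac1{C_q}\sum_{z\in\Z}\frac{\sup_x|F(x,z)|}{1+|z|^q},\qquad C_q=\sum_{z\in\Z}\frac1{1+|z|^q}.
\end{gather*}
We first state the semigroup CLT. In \cite{IKN} it is formulated for $q>4r+1$.

\begin{tm}\label{CLT}
Suppose that $[\rho,\g]\subset\n_4$, for instance that $\rho=0$. Let $f\in C_\infty(G)$.

\noindent{\rm(1)} For $q>1$ and $0\le s\le t$,
$$
\lim_{n\to\infty}\big\|\LL^{[nt]-[ns]}\PP_{n^{-1/2}}f-\PP_{n^{-1/2}}\e^{-(t-s)\A}f\big\|_{\infty,q}=0 .
$$
{\rm(2)} If $t>0$, $z\in\Z$, $x_n\in V$ and $\tau_{n^{-1/2}}(\Phi_0(x_n)*(-z\rho))\to g$, then
$$
\lim_{n\to\infty}\LL^{[nt]}\PP_{n^{-1/2}}f(x_n,z)=\e^{-t\A}f(g)=\int_G\mathcal H_t(h^{-1}*g)f(h)\,\mu(dh).
$$
\end{tm}

Let $\dcc$ be the left invariant Carnot--Carath\'eodory metric of $(G,*)$ defined by the Albanese metric. For paths starting at $0$, put
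$$
d_\alpha(y,y')=\sup_{0\le s<t\le1}\frac{\dcc\big(y_s^{-1}*y_t,\ (y'_s)^{-1}*y'_t\big)}{(t-s)^\alpha},
$$
and let $\Hol$ be the $d_\alpha$-closure of the $\dcc$-Lipschitz paths.\footnote{This is the metric of Friz--Victoir \cite[Chapter 8]{FV}, to which \cite{IKN} refers for this Polish space. The formula printed in \cite{IKN}, the H\"older constant of $t\mapsto y_t^{-1}*y'_t$, is not symmetric in $y$ and $y'$. The two expressions agree when $y\equiv0$, which is all that the counterexample in Section 5.2 uses.}

Give weight $j$ to the linear coordinates on $\g^{(j)}$, and consider the polynomial map
$$
D(g,h)=g^{-1}*(g\cdot h).
$$
Let $\kappa\ge0$ be the least number such that, for every $j$, each monomial of $D(g,h)^{(j)}$ has weight at most $\kappa j$ in $g$. Put
$$
\alpha_*=(1-\kappa)/2 .
$$
In the stratified case $D(g,h)=h$, so $\alpha_*=1/2$. Otherwise $1/r\le\alpha_*<1/2$, by Lemma \ref{geom}.

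Take any periodic realization $\Phi$ with $\Phi(x_*)=0$ for some $x_*\in V$. Under $\Prob_{x_*}$, define $\Y^{(n)}_{k/n}=\tau_{n^{-1/2}}\Phi(w_k)$ for $0\le k\le n$, and interpolate by minimizing $\dcc$-geodesics of constant speed. The next theorem corresponds to \cite[Theorem 2.2]{IKN} when $\Phi=\Phi_0$, and to \cite[Theorem 2.3]{IKN} in general.

\begin{tm}\label{FCLT}
Suppose that $\rho=0$. Then $\Y^{(n)}$ converges in law to $Y$ in $\Hol$ for every $0<\alpha<\alpha_*$. In the stratified case this covers every $0<\alpha<1/2$.
\end{tm}

Neither theorem can be extended to any further case of the statements in \cite{IKN}.

\begin{tm}\label{sharp}
{\rm(1)} If either conclusion of Theorem \ref{CLT} holds for all $f\in C_\infty(G)$, then $[\rho,\g]\subset\n_4$.

\noindent{\rm(2)} If $\rho=0$ and $\alpha_*\le\alpha<1/2$, then $\Y^{(n)}$ does not converge in law in $\Hol$.
\end{tm}

\section{Preparations}

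\subsection{Limit groups and homogeneous norms}

The layers satisfy
\begin{equation}\label{filt}
[\g^{(i)},\g^{(j)}]\subset\bigoplus_{k\ge i+j}\g^{(k)} .
\end{equation}
By the Campbell--Baker--Hausdorff formula, each monomial of $(g\cdot h)^{(j)}$ thus has total weight $u\le j$. In the rescaled product
$$
g\cdot_\ve h=\tau_\ve(\tau_{1/\ve}g\cdot\tau_{1/\ve}h)
$$
that monomial is multiplied by $\ve^{j-u}$. So \emph{$g\cdot_\ve h$ is a polynomial in $(\ve,g,h)$, equal to $g*h$ at $\ve=0$.} Each $\cdot_\ve$ is a group law for which the lines $s\mapsto sZ$ are one-parameter subgroups, and
\begin{equation}\label{scale}
\tau_\ve(g\cdot h)=\tau_\ve g\cdot_\ve\tau_\ve h .
\end{equation}
The vector field $Z_\ve f(g)=\frac{d}{ds}f(g\cdot_\ve sZ)|_{s=0}$ is linear in $Z$, has coefficients polynomial in $(\ve,g)$, and equals $Z_*$ at $\ve=0$.

Fix a Euclidean norm $|\cdot|$ on $\g$ and put $\hn g=\max_j|g^{(j)}|^{1/j}$. We use the following standard facts \cite{LD}: the metric $\dcc$ induces the usual topology, any two points are joined by a minimizing geodesic, $\tau_\ve$ multiplies distances by $\ve$, and $C^{-1}\hn g\le\dcc(0,g)\le C\hn g$.

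\begin{lm}\label{geom}
For $g,h\in G$, put $S=1+\hn h$ and $R=S+\hn g$. Then
$$
\hn{g\cdot h}\le CR,\qquad \dcc(g,g\cdot h)\le CR^\kappa S^{1-\kappa}.
$$
Outside the stratified case, $0<\kappa\le1-2/r$.
\end{lm}

\begin{proof}
The first bound holds because the monomials of $(g\cdot h)^{(j)}$ have weight at most $j$. Next, $\tau_\ve D(\tau_{1/\ve}g,\tau_{1/\ve}h)=g^{-1}*(g\cdot_\ve h)$ is polynomial in $\ve$ and equals $h$ at $\ve=0$. So the monomials of $D(g,h)^{(j)}-h^{(j)}$ have total weight less than $j$. A monomial of $D^{(j)}$ of weight $u\le\kappa j$ in $g$ is therefore bounded by $CR^uS^{j-u}\le C(R^\kappa S^{1-\kappa})^j$. This gives the second bound.

Since $D(g,0)=0$, every monomial involves $h$. Those of $D^{(j)}-h^{(j)}$ thus have weight at most $j-2$ in $g$, and $\kappa\le1-2/r$ for $r\ge2$. Finally, $\kappa=0$ implies $D(g,h)=D(0,h)=h$, which is the stratified case.
\end{proof}

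\subsection{Convergence in H\"older spaces}

We recall Kolmogorov's theorem \cite[Theorem A.10]{FV}. If a continuous process on $[0,1]$ with values in a Polish metric space satisfies $\|d(Z_s,Z_t)\|_{L^\ell}\le C|t-s|^{\alpha_0}$, and $0<\alpha'<\alpha_0-1/\ell$, then the $L^\ell$-norm of its $\alpha'$-H\"older constant is bounded in terms of $C,\ell,\alpha_0,\alpha'$ alone. The following consequence is standard.

\begin{lm}\label{kolm}
Let $0<\alpha<\alpha_0\le1$. Let $Z^{(n)}$ be $G$-valued processes starting at $0$ that are minimizing geodesics of constant speed on each $[k/n,(k+1)/n]$. Suppose that the finite dimensional distributions of $(Z^{(n)}_{[nt]/n})_t$ converge to those of $Y$. Suppose also that, for every $\ell\ge1$ and all $n$,
$$
\|\dcc(Z^{(n)}_s,Z^{(n)}_t)\|_{L^\ell}\le C_\ell|t-s|^{\alpha_0}\qquad(s,t\in\{0,1/n,\dots,1\}).
$$
Then $Z^{(n)}$ converges in law to $Y$ in $\Hol$.
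\end{lm}

\begin{proof}
Splitting $[s,t]$ at its first and last grid points extends the bound to all $s,t$, with constant $3C_\ell$. In particular, the finite dimensional distributions of $Z^{(n)}$ converge. Fix $\alpha'\in(\alpha,\alpha_0)$, and let $H_R$ be the set of paths from $0$ with $\alpha'$-H\"older constant at most $R$. Kolmogorov's theorem gives $\sup_n\Prob(Z^{(n)}\notin H_R)\to0$ as $R\to\infty$.

By the Arzel\`a--Ascoli theorem, $H_R$ is compact for uniform convergence. On $H_R$ uniform convergence implies $d_\alpha$-convergence, since pairs with $t-s\le\delta$ contribute at most $2R\delta^{\alpha'-\alpha}$ to $d_\alpha$. The geodesic interpolations of a path in $H_R$ are Lipschitz, lie in $H_{3R}$, and converge to it uniformly. Hence $H_R$ is a compact subset of $\Hol$, and the laws are tight. A law on this separable space is determined by its finite dimensional distributions, because $d_\alpha$ is a supremum over rational times.
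\end{proof}

\subsection{The limiting semigroup}

Let $\Sch$ be the Schwartz space of the vector space $\g$. A differential operator with polynomial coefficients maps bounded subsets of $\Sch$ to bounded subsets.

\begin{lm}\label{semi}
The operators $T_tf(g)=\E f(g*Y_t)$ form a $C_0$-semigroup of contractions on $C_\infty(G)$, generated by the closure of $(-\A,C_0^\infty(G))$. If $f$ ranges over a bounded subset of $\Sch$ and $t>0$ is bounded, then $T_tf$ and $t^{-2}(T_tf-f+t\A f)$ stay bounded in $\Sch$.
\end{lm}

\begin{proof}
The $\g^{(j)}$-component of $Z_*$ at $g$ is a polynomial in $g^{(1)},\dots,g^{(j-1)}$. The same is then true of the coefficients of \eqref{sde} in It\^o form. So the equation is solved by integrating one layer after another, and by induction all moments of $Y_t$ are locally bounded in $t$. By left invariance, $g*Y_t$ is the solution starting at $g$. Thus $T_t$ is a Markov semigroup, and it preserves $C_\infty(G)$ by dominated convergence.

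The map $g\mapsto g*h$ and its inverse are polynomial in $(g,h)$. Each Schwartz seminorm of $f(\,\cdot*h)$ is therefore at most a power of $1+|h|$ times a continuous seminorm of $f$. Taking $h=Y_t$ and averaging gives the bound on $T_tf$. Two applications of It\^o's formula give
$$
T_tf=f-t\A f+\int_0^t(t-s)\,T_s\A^2f\,ds\qquad(f\in\Sch).
$$
This yields the second bound, strong continuity, and the value of the generator on $\Sch$. Being dense and invariant, $\Sch$ is a core \cite[Proposition 1.3.3]{EK}. So is $C_0^\infty(G)$, which is dense in $\Sch$.
\end{proof}

\section{Proof of main results}

We begin with the case $\rho=0$. By \eqref{scale}, the pair $(\pi w_k,\tau_\ve\Phi_0(w_k))$ is a Markov chain on $V_0\times G$ with transition operator
$$
K_\ve F(v,g)=\sum_{e\in E_v}p(e)\,F\big(t(e),\,g\cdot_\ve\tau_\ve a(e)\big).
$$
It is a contraction for the supremum norm $\|\cdot\|_\infty$ on $V_0\times G$. We regard functions on $G$ as functions on $V_0\times G$. Put
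$$
A_v=\sum_{e\in E_v}p(e)\Big(a(e)^{(2)}_*+\frac12\big(a(e)^{(1)}_*\big)^2\Big).
$$
Then \eqref{coef} gives $\sum_vm(v)A_v=-\A$. Here is the estimate behind both theorems.

\begin{lm}\label{step}
Let $\rho=0$. Uniformly in $v\in V_0$, $g\in G$, $\ve\in(0,1]$ and $f$ in a bounded subset of $\Sch$,
$$
K_\ve f(v,g)=f(g)+\ve^2A_vf(g)+O(\ve^3).
$$
\end{lm}

\begin{proof}
Taylor's formula along the one-parameter subgroup $s\mapsto sZ$ reads
$$
f(g\cdot_\ve Z)=f(g)+Z_\ve f(g)+\frac12Z_\ve^2f(g)+\frac12\int_0^1(1-s)^2(Z_\ve^3f)(g\cdot_\ve sZ)\,ds .
$$
Take $a=a(e)$ and $Z=\tau_\ve a=\ve a^{(1)}+\ve^2a^{(2)}+O(\ve^3)$. The vector fields have coefficients polynomial in $(\ve,g)$, and $f\in\Sch$. So, with the stated uniformity,
\begin{equation}\label{taylor}
f(g\cdot_\ve\tau_\ve a)=f(g)+\ve\,(a^{(1)})_\ve f(g)+\ve^2\Big(a^{(2)}_*+\frac12(a^{(1)}_*)^2\Big)f(g)+O(\ve^3).
\end{equation}
The second term is linear in $a^{(1)}$, so by \eqref{harm} its average over $E_v$ is exactly zero.
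\end{proof}

\subsection{Proof of Theorem \ref{CLT}}

\begin{pr}\label{core}
Let $\rho=0$. If $f\in C_\infty(G)$ and $k_n$ are non-negative integers with $k_n/n\to t$, then $\|K_\ve^{k_n}f-T_tf\|_\infty\to0$.
\end{pr}

\begin{proof}
By \eqref{poisson} there are linear combinations $Q_v$ of the operators $A_{v'}$ such that $Q_v-(LQ)_v=A_v+\A$. Put $J_\ve f(v,g)=f(g)+\ve^2Q_vf(g)$. Apply Lemma \ref{step} to $f$, and \eqref{taylor} to each $Q_{t(e)}f$. Together with Lemma \ref{semi}, this gives
\begin{align*}
K_\ve J_\ve f&=f+\ve^2\big(A_v+(LQ)_v\big)f+O(\ve^3)\\
&=f+\ve^2(Q_v-\A)f+O(\ve^3)=J_\ve T_{\ve^2}f+O(\ve^3)
\end{align*}
in supremum norm, uniformly on bounded subsets of $\Sch$. Now fix $f\in\Sch$ and let $k\ve^2$ stay bounded. The functions $T_{j\ve^2}f$ with $j\le k$ are bounded in $\Sch$, so
$$
K_\ve^kJ_\ve f-J_\ve T_{k\ve^2}f=\sum_{j=0}^{k-1}K_\ve^{k-1-j}\big(K_\ve J_\ve-J_\ve T_{\ve^2}\big)T_{j\ve^2}f=O(k\ve^3).
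$$
Removing $J_\ve$ from the left-hand side costs $O(\ve^2)$. Hence
\begin{equation}\label{rate}
\|K_\ve^kf-T_{k\ve^2}f\|_\infty=O(\ve).
\end{equation}
The proposition follows, since $T_t$ is strongly continuous, $K_\ve$ and $T_t$ are contractions, and $\Sch$ is dense in $C_\infty(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Put $k=[nt]-[ns]$. By dominated convergence in $z$, assertion (1) follows once we show, for each fixed $z$, that
\begin{equation}\label{fixedz}
\sup_{x\in V}\big|\LL^k\PP_\ve f(x,z)-\PP_\ve T_{t-s}f(x,z)\big|\longrightarrow0 .
\end{equation}
Assertion (2) follows from (1) and the continuity of $T_tf$. If $\rho=0$, then $\LL^k\PP_\ve f(x,z)=K_\ve^kf(\pi x,\tau_\ve\Phi_0(x))$, and Proposition \ref{core} gives \eqref{fixedz}.

For $\rho\ne0$, observe that the proofs of Lemmas \ref{semi} and \ref{step} and of Proposition \ref{core} use only two things: a Lie algebra with layers satisfying \eqref{filt}, and a map $a$ from $E_0$ into it satisfying \eqref{harm} and \eqref{coef} with $\rho=0$. We apply them to
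$$
\widehat\g=\g\oplus\R\theta\quad(\theta\text{ central}),\qquad \widehat a(e)=a(e)+\theta .
$$
The layers of $\widehat\g$ are those of $\g$, except that $\chi=\rho+\theta$ is adjoined to the second.

The hypothesis and the Jacobi identity give $[\rho,\n_j]\subset\n_{j+3}$ by induction. So \eqref{filt} holds in $\widehat\g$, and both $\rho$ and $\chi$ are central for the limit product. Since $\widehat a(e)=(a(e)-\rho)+\chi$, the new increments are centered, with the same $V_i$ and with drift $\beta+\chi$. Their limiting diffusion is thus $Y_t+t\chi$. Moreover,
$$
(\Phi_0(w_0)+z\theta)\cdot\widehat a(e_1)\cdots\widehat a(e_k)
=\Phi_0(w_k)+(z+k)\theta
=\Phi_0(w_k)*(-(z+k)\rho)+(z+k)\chi .
$$
Apply Proposition \ref{core} to $\widehat f(g+u\chi)=f(g)\psi(u)$, where $\psi\in C_0^\infty(\R)$ equals $1$ near $t-s$, and evaluate at $(\pi x,\tau_\ve(\Phi_0(x)+z\theta))$. For large $n$ we have $\psi(\ve^2(z+k))=\psi(\ve^2z+t-s)=1$, and the result is \eqref{fixedz}.
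\end{proof}

\subsection{Proof of Theorem \ref{FCLT}}

In this subsection $\rho=0$.

\begin{lm}\label{moment}
For every $\ell\ge1$ there is $C_\ell$ such that $\E_x\hn{a(e_1)\cdots a(e_k)}^\ell\le C_\ell k^{\ell/2}$ for all $x\in V$ and $k\ge1$.
\end{lm}

\begin{proof}
It suffices to take $\ell=2M$ with $M$ a multiple of $r!$. Then $N(g)=\sum_j|g^{(j)}|^{2M/j}$ is a polynomial with $N(g)\ge\hn g^{2M}$ and $N(\tau_\ve g)=\ve^{2M}N(g)$. Lemma \ref{step}, applied to a function in $C_0^\infty(G)$ equal to $N$ on a large ball, gives $K_\ve N-N\le C\ve^2$ on $V_0\times\{N\le1\}$ for all $\ve\in(0,1]$. Given $g$, choose $\ve=(1+N(g))^{-1/(2M)}$. Then $N(\tau_\ve g)\le1$, and \eqref{scale} yields
$$
\sum_{e\in E_v}p(e)N(g\cdot a(e))-N(g)=\ve^{-2M}(K_\ve N-N)(v,\tau_\ve g)\le C(1+N(g))^{1-1/M}.
$$
Put $u_k=1+\E_xN(a(e_1)\cdots a(e_k))$, with $u_0=1$. By the Markov property and Jensen's inequality,
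$$
u_{k+1}\le u_k+Cu_k^{1-1/M}\le(u_k^{1/M}+C)^M .
$$
Hence $u_k\le(1+Ck)^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FCLT}]
We check the two hypotheses of Lemma \ref{kolm} with $\alpha_0=\alpha_*$. The function $c(x)=\Phi_0(x)^{-1}\cdot\Phi(x)$ is $\Gamma$-invariant, so it takes finitely many values. Put $\xi_k=\Phi(w_k)$.

\smallskip\noindent{\bf Step 1: moments.} For $0\le k<k'\le n$,
$$
\xi_k^{-1}\cdot\xi_{k'}=c(w_k)^{-1}\cdot a(e_{k+1})\cdots a(e_{k'})\cdot c(w_{k'}).
$$
By Lemmas \ref{geom} and \ref{moment} and the Markov property, $S=1+\hn{\xi_k^{-1}\cdot\xi_{k'}}$ satisfies $\|S\|_{L^\ell}\le C(k'-k)^{1/2}$. Since $\xi_0=0$, the variable $R=S+\hn{\xi_k}$ likewise satisfies $\|R\|_{L^\ell}\le Cn^{1/2}$. Lemma \ref{geom} and H\"older's inequality now give
$$
\big\|\dcc(\Y^{(n)}_{k/n},\Y^{(n)}_{k'/n})\big\|_{L^\ell}\le Cn^{-1/2}\|R\|_{L^\ell}^{\kappa}\|S\|_{L^\ell}^{1-\kappa}\le C\Big(\frac{k'-k}n\Big)^{\alpha_*}.
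$$

\smallskip\noindent{\bf Step 2: finite dimensional distributions.} Let $0\le t_1<\dots<t_j\le1$, $k_i=[nt_i]$ and $f_i\in C_\infty(G)$. By the Markov property,
$$
\E_{x_*}\prod_{i=1}^jf_i(\tau_\ve\Phi_0(w_{k_i}))
=K_\ve^{k_1}\big(f_1K_\ve^{k_2-k_1}(f_2\cdots K_\ve^{k_j-k_{j-1}}f_j)\big)(\pi x_*,\tau_\ve\Phi_0(x_*)).
$$
Apply Proposition \ref{core} to each power of $K_\ve$, starting from the innermost. The limit is
$$
T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_j-t_{j-1}}f_j)\big)(0)=\E\prod_{i=1}^jf_i(Y_{t_i}).
$$
So $(\tau_\ve\Phi_0(w_{k_i}))_i$ converges in law to $(Y_{t_i})_i$. The same holds for $\tau_\ve\xi_{k_i}=\tau_\ve\Phi_0(w_{k_i})\cdot_\ve\tau_\ve c(w_{k_i})$, because $\tau_\ve c\to0$ uniformly and $g\cdot_\ve h$ is continuous in $(\ve,g,h)$.
\end{proof}

\begin{re}
(1) For centered walks and $f\in\Sch$, \eqref{rate} gives the rate $n^{-1/2}$ in the semigroup CLT, uniformly in the starting point and for every $G$. For stratified groups this rate is contained in \cite{Nam}.

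(2) The full range $\alpha<1/2$ is recovered on every $G$ if the increments are multiplied in the limit group. Indeed, the proof above, with $*$ in place of $\cdot$ and with $c=0$, $\kappa=0$, shows that the geodesic interpolation of $\tau_\ve(a(e_1)*\dots*a(e_k))$ converges in law to the same $Y$ in $\Hol$ for all $0<\alpha<1/2$.
\end{re}

\section{Examples}

Both examples are Cayley graphs, realized by the inclusion $\Gamma\subset G$, with $x_*=0$. Neither uses the preceding proofs.

\subsection{A non-centered walk on the Heisenberg group}

Let $\g$ have the basis $X_1,X_2,X_3$, with $[X_1,X_2]=X_3$ central. Let the walk step by $X_1$ with probability $1/2$, and by each of $\pm X_2$ with probability $1/4$. Then $\rho=X_1/2$. Write the $k$-th step as $\rho+Z_k$, so that the $Z_k$ are independent and centered. The product formula $g\cdot h=g+h+\frac12[g,h]$ gives
$$
\big(\Phi_0(w_n)*(-n\rho)\big)^{(2)}=\frac12\sum_{j<k\le n}[Z_j,Z_k]+\sum_{k=1}^n\Big(k-\frac12\Big)[\rho,Z_k].
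$$
The first sum has $L^2$-norm $O(n)$. The second, divided by $n^{3/2}$, has a non-degenerate Gaussian limit. The dilation $\tau_{n^{-1/2}}$ divides this coordinate only by $n$, so all the mass escapes: $\LL^n\PP_{n^{-1/2}}f(x_*,0)\to0$ for every $f\in C_\infty(G)$.

The argument in \cite{IKN} fails here because Trotter's approximation theorem needs a uniform bound on the powers of $\LL$. For the weighted norm $\|\cdot\|_{\infty,q}$, the norm of $\LL^k$ grows like $k^q$.

\subsection{A simple random walk on a non-stratified group}

Let $\g$ have the basis $X_1,\dots,X_5$, with non-zero brackets
$$
[X_1,X_2]=X_4,\qquad [X_1,X_4]=[X_2,X_3]=X_5 .
$$
Take the layers spanned by $\{X_1,X_2,X_3\}$, $\{X_4\}$ and $\{X_5\}$. In the limit algebra $[X_2,X_3]$ becomes zero. This enlarges the center, so $\g$ admits no stratification. We find
$$
D(g,h)=h+\tfrac12(g_2h_3-g_3h_2)X_5,\qquad \kappa=\alpha_*=\tfrac13 .
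$$
Consider the simple random walk on the lattice generated by $X_1,X_2,X_3$. With probability bounded away from zero as $n\to\infty$, its $X_2$-coordinate at time $n-1$ exceeds $\sqrt n$ and its next step is $X_3$. On this event
$$
\dcc\big(\Y^{(n)}_{1-1/n},\Y^{(n)}_1\big)\ge C^{-1}n^{-1/2}\,n^{1/6}=C^{-1}n^{-1/3}.
$$
So for $\alpha>1/3$ the $\alpha$-H\"older constants of $\Y^{(n)}$ are not tight.

The argument in \cite{IKN} fails in Step 4 of the proof of Lemma 4.6 there. That step treats the projection of an interpolating geodesic to the step-two quotient as a minimizing geodesic.

\appendix
\section{Necessity of the hypotheses}

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
The first conclusion of Theorem \ref{CLT} implies the second, so assume the second. Put $\xi_k=\Phi_0(w_k)$ and $U_k=\xi_k*(-k\rho)$. Then $\tau_\ve U_{[nt]}$ converges in law under $\Prob_{x_n}$ to $g*Y_t$ whenever $\tau_\ve\Phi_0(x_n)\to g$. Start the walk at a fixed vertex $x_*$.

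We first compute modulo $\n_3$, where the two products agree. Put $U_n'=\xi_n^{-1}\cdot\xi_{2n}\cdot(-n\rho)$. Given the first $n$ steps, $U_n'$ has the law of $\Phi_0(x)^{-1}\cdot U_n$ under $\Prob_x$, where $x$ lies in a finite set of representatives of $V_0$. So $\tau_\ve U_n'$ converges in law to $Y_1$. From $U_{2n}=U_n\cdot(n\rho)\cdot U_n'\cdot(-n\rho)$ we get
$$
\tau_\ve U_{2n}\equiv\tau_\ve U_n\cdot\tau_\ve U_n'+\sqrt n\,[\rho,\tau_\ve U_n']\pmod{\n_3}.
$$
The last term is therefore tight, which forces $[\rho,Y_1]\in\n_3$ almost surely. Since $Y_1^{(1)}=\sum_iB^i_1V_i$ has full support in $\g^{(1)}$, we obtain $[\rho,\g]\subset\n_3$.

It follows that $[\rho,\n_j]\subset\n_{j+2}$ and $U_n=\xi_n-n\rho$. Every bracket of length at least three containing $\rho$ now lies in $\n_4$. Hence, for $\gamma\in\Gamma$,
$$
\gamma\cdot\xi_n-n\rho\equiv\gamma\cdot U_n+\frac n2[\gamma,\rho]\pmod{\n_4}.
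$$
The left-hand side has the law of $U_n$ under $\Prob_{\gamma x_*}$. Given $g\in G$, cocompactness lets us write $\tau_{1/\ve}g=\gamma_n\cdot c_n$ with $\gamma_n\in\Gamma$ and $c_n$ bounded. By \eqref{scale}, both $\tau_\ve\gamma_n$ and $\tau_\ve\Phi_0(\gamma_nx_*)$ tend to $g$. Take $\gamma=\gamma_n$, apply $\tau_\ve$, and let $n\to\infty$. We find that $g*Y_1$ and $g*Y_1+\frac12[g,\rho]$ have the same law in the vector space $\g/\n_4$. No probability law is invariant under a non-zero translation, so $[g,\rho]\in\n_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Here $\kappa>0$. Let $F_j(g,h)$ be the part of $D(g,h)^{(j)}$ of weight exactly $\kappa j$ in $g$, and put
$$
H=\{h\in G: F_j(\cdot,h)\equiv0\text{ for all }j\}.
$$
By the definition of $\kappa$, this is a proper algebraic subset of $G$. Evaluating $D(\cdot,h)$ along dilation orbits shows that $h\in H$ if and only if $\dcc(g,g\cdot h)=o(\hn g^\kappa)$ as $g\to\infty$. By the triangle inequality and the first bound of Lemma \ref{geom}, $H$ is therefore a subgroup of $(G,\cdot)$.

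No non-zero polynomial vanishes on the lattice $\Gamma$ \cite[Chapter II]{Rag}, so $\Gamma\not\subset H$. Each $\gamma=\Phi(\gamma x_*)$ is a product of increments of $\Phi$. Hence there are $e\in E_0$ and $j$ such that $h=d\Phi(e)$ satisfies $F_j(\cdot,h)\not\equiv0$. Since $H$ is closed under inversion and $p(e)+p(\overline e)>0$, we may choose them with $p(e)>0$.

Put $\xi_k=\Phi(w_k)$, and let $\sigma_n$ be the first $k\ge[n/2]$ with $\pi(e_{k+1})=e$. By irreducibility, $\sigma_n-[n/2]$ is tight. So $\tau_\ve\xi_{\sigma_n}$ converges in law to $Y_{1/2}$, by Theorem \ref{FCLT} and \eqref{scale}. Put
$$
\omega_\delta(y)=\sup_{0<t-s\le\delta}\frac{\dcc(y_s,y_t)}{(t-s)^\alpha}.
$$
On the event $\sigma_n<n$, whose probability tends to one,
$$
\omega_{1/n}(\Y^{(n)})\ge\ve^{\kappa}\dcc(\xi_{\sigma_n},\xi_{\sigma_n}\cdot h)\ge C^{-1}\big|\ve^{\kappa j}D(\xi_{\sigma_n},h)^{(j)}\big|^{1/j}.
$$
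The right-hand side converges in law to $C^{-1}|F_j(Y_{1/2},h)|^{1/j}$. This is almost surely positive, because $Y_{1/2}$ has a density.

On the other hand, $\omega_\delta$ is $1$-Lipschitz for $d_\alpha$. As $\delta\searrow0$ it decreases to zero on Lipschitz paths, and hence on all of $\Hol$. Convergence in law in this space would thus force $\omega_{1/n}(\Y^{(n)})\to0$ in probability, a contradiction.
\end{proof}

\end{document}
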